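# Optimal bounds for the $\ell_\infty$ estimator in linear regression with uniform noise and arbitrary design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Chebyshev estimator $\hat\beta\in\arg\min_\beta\|Y-\mathbf X\beta\|_\infty$ when the errors are uniform on $[-a,a]$. For every design of rank $p$ we prove that, with high probability,
$$\|\hat\beta-\beta^*\|_M\lesssim a\sqrt p,\qquad \|\mathbf X(\hat\beta-\beta^*)\|_1\lesssim ap,$$
where $M$ is the $\ell_1$ Lewis matrix of the design. On every design, both bounds are minimax optimal up to a universal constant. For $n$ i.i.d. rows with an arbitrary law we obtain the rate $p/n$ in total variation. These results remove the design hypothesis and the logarithmic factors from the bounds of Yi and Neykov. They also show that, contrary to a claim in that work, the Chebyshev estimator is minimax rate optimal for Gaussian design, with Euclidean error of order $ap/n$. Finally, we show that the Euclidean minimax risk of any design equals $a^2\operatorname{tr}(M^{-1})$ up to a factor $\log(2p)$, and that this factor cannot be removed.

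## 1 Introduction

This paper determines the accuracy of the Chebyshev estimator in a linear model with uniform errors, without conditions on the design. We observe
$$Y_i=X_i^\top\beta^*+\varepsilon_i,\qquad i\in[n],$$
where $X_i\in\mathbb R^p$ and the $\varepsilon_i\sim U([-a,a])$ are independent of each other and of the design. Writing $\mathbf X$ for the matrix with rows $X_i^\top$, the Chebyshev estimator is any
$$\hat\beta\in\arg\min_\beta\|Y-\mathbf X\beta\|_\infty. \tag{1}$$
It is a maximum likelihood estimator, and computing it does not require $a$. For fixed $p$ its error is of order $1/n$. We ask how the error depends on $p$ and on the design, and whether another estimator can do better.

### 1.1 Related work and contributions

The rate $1/n$ goes back to Robbins and Zhang (1986) and Schechtman and Schechtman (1986). Knight (2020) found the limit law for fixed $p$.

Our starting point is Yi and Neykov (2024). Their main result, Theorem 2.2, gives an error of order $am/(\xi n)$ if the convex hull of $m$ randomly signed design points is likely to contain a ball of radius $\xi$. For standard Gaussian design they deduce the upper bound $ap\log p/n$. They also prove a lower bound $ap/(n\log^{3/2}n)$ for (1) and a minimax lower bound $a\sqrt p/n$, and they claim that the last of these is attainable.

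The same model is studied in signal processing as *consistent reconstruction* (Rangan and Goyal, 2001; Jacques, 2016). The sharpest result we know there is due to Powell and Whitehouse (2016). For rows uniform on the unit sphere they bound the squared error by a multiple of $a^2p^3/n^2$, so a logarithm-free upper bound was already known for that design. Their lower bound has order $a^2p/n^2$. Baccelli and O'Reilly (2019) study a related Poisson hyperplane model in high dimension. For dynamical systems, Li et al. (2024) give upper bounds, and Zeng, Yu and Ozay (2025) give lower bounds that leave the dependence on dimension open.

Our contributions are as follows.

1. We give upper bounds for every design, with optimal dependence on the dimension and the confidence level (Theorem 2.2). We also give a population version for every law of the rows (Theorem 2.6).
2. We prove a matching minimax lower bound for every design (Theorem 2.10). It shows that the rate $a\sqrt p/n$ is not attainable for Gaussian design.
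3. We find the Euclidean minimax risk of every design within a factor $\log(2p)$. We also show that the optimality of (1) does not extend to the Euclidean norm for all ill-conditioned designs (Section 3).

### 1.2 Organization

Subsection 2.1 contains the upper bounds and examples, and Subsection 2.2 the lower bound. Section 3 treats the Euclidean risk of general designs, and Section 4 lists open questions. The longer proofs are in the appendix.

### 1.3 Notation

We write $C$ for universal constants and $\lesssim$ for inequality up to such a constant. The Euclidean norm is $\|\cdot\|$, and $\|v\|_A=(v^\top Av)^{1/2}$. For a set $K\subset\mathbb R^p$, $|K|$ is its volume and $\operatorname{Cov}(K)$ is the covariance of its uniform distribution. The positive semidefinite order is $\preceq$. When $\mathbf X$ has rank $p$, $\mathbf X^+=(\mathbf X^\top\mathbf X)^{-1}\mathbf X^\top$ and $\Pi=I-\mathbf X\mathbf X^+$. Zero rows are omitted from all sums.

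## 2 Linear model with uniform noise

The feasible set $\mathcal F=\{\beta:\|Y-\mathbf X\beta\|_\infty\le a\}$ contains $\beta^*$, and hence contains every solution of (1). We bound the whole error polytope
$$K=\mathcal F-\beta^*=\{v:\|\varepsilon-\mathbf Xv\|_\infty\le a\},$$
so the results of Subsection 2.1 apply to all feasible estimators at once.

Put $\eta_i=-\operatorname{sign}(\varepsilon_i)$, a random sign independent of $|\varepsilon_i|$. Every $v\in K$ satisfies
$$\eta_iX_i^\top v\le a-|\varepsilon_i|,\qquad |X_i^\top v|\le 2a. \tag{2}$$
The first of these is the *critical inequality* of Yi and Neykov. **In all proofs we rescale so that $2a=1$.** Given $X_i$, the $i$th constraint then excludes a fixed $v$ with probability $\min(|X_i^\top v|,1)$.

By a theorem of Lewis (1978), for every $\mathbf X$ of rank $p$ there is a positive definite matrix $M$ with
$$M=\sum_i\frac{X_iX_i^\top}{w_i},\qquad w_i=\|X_i\|_{M^{-1}}.$$
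We call $M$ the *Lewis matrix*. The $w_i$ are the $\ell_1$ Lewis weights; see Cohen and Peng (2015) for their computation and for monotonicity properties like those below. Replacing $\mathbf X$ by $\mathbf XA$ replaces $M$ by $A^\top MA$. We may therefore change coordinates so that $M=I$. In this *Lewis position*,
$$X_i=w_iu_i,\quad \|u_i\|=1,\quad \sum_iw_iu_iu_i^\top=I,\quad \sum_iw_i=p,\quad w_i\le1 .$$
By Cauchy–Schwarz, $\|\mathbf Xv\|_1\le\sqrt p\,\|v\|_M$.

**Lemma 2.1.** *Let $G=\sum_iX_iX_i^\top/\|X_i\|$. Then $\lambda_{\min}(M)\ge\lambda_{\min}(G)^2$. The matrix $M$ is unique, and it increases when rows are added. If row $i$ is deleted and the rank stays $p$, the new Lewis matrix is $\succeq(1-w_i)^2M$.*

*Proof.* Let $\mu^2=\lambda_{\min}(M)$. Then $w_i\le\|X_i\|/\mu$, so $M\succeq\mu G$ and $\mu\ge\lambda_{\min}(G)$.

Now pass to Lewis position, where $G=I$. By the inequality just proved, any other Lewis matrix is $\succeq I$, and uniqueness follows by symmetry. Adding rows gives $G\succeq I$, and deleting row $i$ gives $G\succeq(1-w_i)I$. Apply the same inequality in each case. ∎

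### 2.1 A non-asymptotic analysis of feasible estimators

We use two ideas. First, observation $i$ is informative when $\varepsilon_i$ lies within about $aw_i$ of an endpoint, so each critical inequality should be used at its own scale. Second, a convex set containing one distant point has a fraction $C^{-p}$ of its volume at a comparable distance, so volume estimates control its diameter.

**Theorem 2.2.** *Let $\mathbf X$ be any fixed matrix of rank $p$, and let $t\ge0$. Each of the following holds with probability at least $1-e^{-t}$:*

*(a)* $\displaystyle\sup_{\beta\in\mathcal F}\|\beta-\beta^*\|_M\le Ca(\sqrt p+t)$;

*(b)* $\displaystyle\sup_{\beta\in\mathcal F}\|\mathbf X(\beta-\beta^*)\|_1\le a(50p+32t)$.

**Remark 2.3.** For a random design the theorem applies conditionally on $\mathbf X$. It also covers independent errors on $[-a,a]$, possibly asymmetric, for which
$$\min\{\mathbb P(\varepsilon_i\ge a-s),\ \mathbb P(\varepsilon_i\le s-a)\}\ge s/(2A)\qquad\text{for }0\le s\le2a.$$
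One replaces $a$ by $A$ in the bounds. Indeed, the quantile coupling with $\varepsilon_i'\sim U([-A,A])$ gives $[\varepsilon_i-a,\varepsilon_i+a]\subset[\varepsilon_i'-A,\varepsilon_i'+A]$.

*Proof of Theorem 2.2(a).* Work in Lewis position and set
$$W_v(b)=\sum_iw_i\mathbf 1\{|u_i^\top v|>b\}.$$
We bound $W_v$ at each dyadic level by Gaussian perturbation, as in PAC-Bayesian margin bounds (Langford and Shawe-Taylor, 2002).

Fix an integer $j\ge14$ and put $\lambda=2^j$, $\sigma^2=\lambda^2/(4j)$ and $\tau=t+j$. Define
$$\mathcal I=\{i:\lambda w_i\le\tfrac12\},\qquad \mathcal J=\{i\in \mathcal I:\tfrac12-|\varepsilon_i|\le\lambda w_i\},\qquad N(z)=\#\{i\in \mathcal J:\eta_iu_i^\top z>2\lambda\}.$$
Each $i\in\mathcal I$ belongs to $\mathcal J$ with probability $2\lambda w_i$. So $N(z)$ is a sum of independent indicators with mean
$$\mu(z)=\lambda\sum_{i\in \mathcal I}w_i\mathbf 1\{|u_i^\top z|>2\lambda\}.$$
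It follows that $\mathbb Ee^{\mu(z)/2-N(z)}\le1$ and $\mathbb Ee^{\#\mathcal J}\le e^{4\lambda p}$.

Let $g\sim N(0,I)$. By Fubini's theorem and Markov's inequality, with probability at least $1-2e^{-\tau}$,
$$\#\mathcal J\le4\lambda p+\tau,\qquad \mathbb E_g\,e^{\mu(\sigma g)/2-N(\sigma g)}\le e^\tau .$$
Shift the Gaussian measure and apply Jensen's inequality. On this event, for all $v$ simultaneously,
$$\tfrac12\mathbb E_g\,\mu(v+\sigma g)\le\mathbb E_gN(v+\sigma g)+\frac{\|v\|^2}{2\sigma^2}+\tau. \tag{3}$$

Now let $v\in K$. By (2), every $i\in\mathcal J$ has $\eta_iu_i^\top v\le\lambda$. Such an index contributes to $N(v+\sigma g)$ only if $\sigma\eta_iu_i^\top g>\lambda$. Hence $\mathbb E_gN(v+\sigma g)\le e^{-2j}\,\#\mathcal J$.

If instead $|u_i^\top v|>2\lambda$, the second inequality in (2) forces $i\in\mathcal I$. Moreover $|u_i^\top(v+\sigma g)|>2\lambda$ with probability at least $1/2$. So the left side of (3) is at least $\lambda W_v(2\lambda)/4$. Multiplying (3) by $4\lambda$ gives
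$$4^jW_v(2^{j+1})\le16p\,(4/e^2)^j+8j2^{-j}\|v\|^2+8\cdot2^j(t+j). \tag{4}$$

With probability at least $1-e^{-t}$, (4) holds for all $j\ge14$ and all $v\in K$. Let $\sum'$ run over the $j\ge14$ with $2^{j+1}<\|v\|$. Then $\sum'2^j\le\|v\|$, and in this range $j2^j\le j2^{-j}\|v\|^2/4$. Therefore
$$\|v\|^2=\sum_iw_i(u_i^\top v)^2\le4^{15}p+16\sum\nolimits'4^jW_v(2^{j+1})\le Cp+128\,t\|v\|+160\|v\|^2\sum_{j\ge14}j2^{-j}.$$
The last coefficient equals $160\cdot15\cdot2^{-13}<1/2$. Hence $\|v\|\lesssim\sqrt p+t$. ∎

Part (b) needs two lemmas. Let $D(\mathbf X)=\sum_{\#S=p}|\det\mathbf X_S|$, the sum over all $p\times p$ submatrices. By Hadamard's inequality, for every positive definite $A$,
$$D(\mathbf X)\le\frac{\sqrt{\det A}}{p!}\Big(\sum_i\|X_i\|_{A^{-1}}\Big)^p\le\sqrt{\det A}\,\exp\Big(\sum_i\|X_i\|_{A^{-1}}\Big). \tag{5}$$

**Lemma 2.4.** *If $\mathbf X$ has rank $p$ and $2a=1$, then*
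$$\mathbb E\frac1{|K|}=D(\mathbf X)\le e^p\sqrt{\det M},\qquad \int_{\mathbb R^p}e^{-\|\mathbf Xv\|_1}dv\le\frac{2^p}{\sqrt{\det M}}.$$

The identity is a finite-sample analogue of the zonoid formula for Poisson hyperplane cells (Schneider and Weil, 2008, Chapter 10).

*Proof.* Let $Q=[-\frac12,\frac12]^n$. The section of $Q$ through $\varepsilon$ parallel to the range of $\mathbf X$ has $p$-dimensional volume $\det(\mathbf X^\top\mathbf X)^{1/2}|K|$. By Fubini's theorem,
$$\mathbb E|K|^{-1}=\det(\mathbf X^\top\mathbf X)^{1/2}\operatorname{vol}_{n-p}(\Pi Q).$$
The projections of a unit cube onto two orthogonally complementary subspaces have equal volume (McMullen, 1984). By the volume formula for zonotopes, the projection onto the range of $\mathbf X$ has volume $D(\mathbf X)/\det(\mathbf X^\top\mathbf X)^{1/2}$. This proves the identity, and (5) with $A=M$ bounds $D(\mathbf X)$.

For the integral, pass to Lewis position. The geometric Brascamp–Lieb inequality (Ball, 1989) states that $\int\prod_if(u_i^\top v)^{w_i}dv\le(\int f)^p$ for $f\ge0$. Take $f(x)=e^{-|x|}$. ∎

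**Lemma 2.5.** *Let $K$ be a convex body containing $0$, and let $\psi$ be continuous, even and subadditive. Then*
$$\sup_Ke^{\psi/4}\le\frac{2^p}{|K|}\int_Ke^\psi .$$

*Proof.* For $u,v\in K$ we have $\psi(v)\le2\psi(v/2)\le2\psi(\frac{u+v}2)+2\psi(\frac u2)$. Hence
$$e^{\psi(v)/4}\le\tfrac12\big(e^{\psi((u+v)/2)}+e^{\psi(u/2)}\big).$$
Integrate over $u\in K$, and use that $(K+v)/2$ and $K/2$ lie in $K$. ∎

*Proof of Theorem 2.2(b).* Take $\psi(v)=\|\mathbf Xv\|_1/2$. Since $\mathbb P(v\in K)\le e^{-\|\mathbf Xv\|_1}$, Lemma 2.4 gives
$$\mathbb E\int_Ke^\psi\le\int e^{-\psi}\le \frac{4^p}{\sqrt{\det M}}.$$
By Lemma 2.5 and Cauchy–Schwarz,
$$\mathbb E\sup_{v\in K}e^{\|\mathbf Xv\|_1/16}\le\Big(2^p\,\mathbb E\frac1{|K|}\;\mathbb E\int_Ke^\psi\Big)^{1/2}\le(8e)^{p/2}.$$
Markov's inequality gives $\sup_K\|\mathbf Xv\|_1\le25p+16t$ with the required probability. ∎

Next we give a population version. For an independent copy $X$ of a row, let
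$$d(v)=\mathbb E\min\Big(\frac{|X^\top v|}{2a},1\Big).$$
This is the total variation distance between the laws of one observation under $\beta^*$ and $\beta^*+v$.

**Theorem 2.6.** *Let the rows be i.i.d. with an arbitrary law on $\mathbb R^p$. For all $n\ge1$ and $t\ge0$, with probability at least $1-e^{-t}$,*
$$\sup_{\beta\in\mathcal F}d(\beta-\beta^*)\le C\,\frac{p+t}n .$$

No moment or rank condition is imposed. The proof is in Appendix A.1.

**Corollary 2.7.** *In each of the following cases, the stated bound holds for all $\beta\in\mathcal F$ with probability at least $1-e^{-t}$.*

*(a) If $\mathbf X$ is fixed and has rank $p$, then $\|\beta-\beta^*\|\le Ca(\sqrt p+t)/\lambda_{\min}(G)$.*

*(b) If the rows are i.i.d., $\mathbb P(|X^\top u|\ge\xi)\ge\rho$ for all unit vectors $u$, and $n\ge C(p+t)/\rho$, then*
$$\|\beta-\beta^*\|\le\frac{Ca(p+t)}{\xi\rho\,n}.$$

*Proof.* Part (a) follows from Theorem 2.2(a) and Lemma 2.1. For (b), use $d(v)\ge\rho\min(\xi\|v\|/(2a),1)$ in Theorem 2.6. The condition on $n$ excludes the case where the minimum equals $1$. ∎

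**Example 2.8.** The covering criterion of Yi and Neykov combines a small-ball condition with a tail bound for $\|X\|$ at some level $\Upsilon$. It yields an error proportional to $p\log(1+2\Upsilon/\xi)$. Corollary 2.7(b) needs only the small-ball condition and has no logarithm.

In particular, for $n\gtrsim p+t$ the error is $O(a(p+t)/n)$ for standard Gaussian, Rademacher and i.i.d. Cauchy entries. By the Paley–Zygmund inequality, the same holds for isotropic rows whose marginals have bounded $2+\epsilon$ moments, with constants depending on $\epsilon$ and the moment bound.

**Example 2.9.** Corollary 2.7(a) covers designs with poor small-ball behavior. Suppose $\mathbb EXX^\top=I$ and $\|X\|\le B\sqrt p$. The matrix Chernoff bound (Tropp, 2012) gives $\lambda_{\min}(G)\ge n/(2B\sqrt p)$ with probability at least $1-pe^{-n/(8B^2p)}$. The error is then $O(aB(p+t\sqrt p)/n)$. For rows drawn from a scaled orthonormal basis, Yi and Neykov obtained $ap\log p/n$.

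For any deterministic unit-norm tight frame we have $G=(n/p)I$, so $\mathbb E\sup_K\|v\|^2\lesssim a^2p^3/n^2$. Thus the bound of Powell and Whitehouse holds for every such frame.

### 2.2 Minimax lower bound

Lemma 2.4 also shows that $K$ is too large for any estimator to locate $\beta^*$ more precisely.

**Theorem 2.10.** *Let $\tilde\beta$ be any estimator, which may depend on $a$. In each of the following cases there is a $\beta^*$ for which the stated event has probability at least $1-2^{-p}$.*

*(a) If $\mathbf X$ is fixed and has rank $p$:*
$$\|\mathbf X(\tilde\beta-\beta^*)\|_1>\frac{ap}{15}\quad\text{and}\quad\|\tilde\beta-\beta^*\|_M>\frac{a\sqrt p}{15}.$$

*(b) If the rows are independent and $0<\sum_i\mathbb E\|X_i\|<\infty$:*
$$\|\tilde\beta-\beta^*\|>\frac{a\,p^{3/2}}{12\sum_i\mathbb E\|X_i\|}.$$

*Proof.* Draw $\beta^*$ uniformly from the ball of radius $R$, and fix $\mathbf X$ of rank $p$. The diameter of $\mathcal F$ is bounded by a constant depending only on $\mathbf X$. So as $R\to\infty$, the set $\mathcal F$ lies inside the ball with probability tending to one. On that event the posterior is uniform on $\mathcal F$. For a bounded Borel set $B$, the posterior probability that $\tilde\beta-\beta^*\in B$ is then at most $|B|/|K|$. By Lemma 2.4,
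$$\limsup_{R\to\infty}\mathbb P(\tilde\beta-\beta^*\in B\mid\mathbf X)\le|B|\,D(\mathbf X). \tag{6}$$
If the rank is less than $p$, the left side is $0$, because the data do not depend on the component of $\beta^*$ in $\ker\mathbf X$. So (6) holds for every $\mathbf X$. It can be averaged over $\mathbf X$ by the reverse Fatou lemma.

For (a), take $B=\{v:\|\mathbf Xv\|_1\le r\}$ with $r=p/30$. Then $|B|=(r^p/p!)\int e^{-\|\mathbf Xv\|_1}dv$, and Lemma 2.4 gives
$$|B|\,D(\mathbf X)\le(2e^2r/p)^p<2^{-p}.$$
The second inequality in (a) follows from $\|\mathbf Xv\|_1\le\sqrt p\,\|v\|_M$.

For (b), let $s=\sum_i\mathbb E\|X_i\|$. Hadamard's inequality and independence give $\mathbb ED(\mathbf X)\le s^p/p!\le(es/p)^p$. The Euclidean ball $B$ of radius $r=p^{3/2}/(24s)$ has $|B|\le(2\pi e/p)^{p/2}r^p$. Hence
$$|B|\,\mathbb ED(\mathbf X)\le(e\sqrt{2\pi e}/24)^p<2^{-p}.$$
In both cases the inequality is strict, so it holds for some fixed $\beta^*$. ∎

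Thus (1) is minimax rate optimal in both norms of Theorem 2.2, on every design and without knowledge of $a$. Part (b) gives the Euclidean lower bound $ap/(12n)$ for every isotropic law, and $ap^{3/2}/(12n)$ for unit-norm rows. These match the isotropic cases of Examples 2.8 and 2.9.

The linear dependence on $t$ in Theorem 2.2 is also necessary. Let $2a=1$ and repeat each standard basis vector $m\ge4t$ times, so that $M=m^2I$. The parameters $0$ and $(2t/m)e_1$ are at distance $2t$ in both norms. Their laws have overlap $(1-2t/m)^m\ge16^{-t}$. So at one of them, any estimator has error at least $t$ with probability at least $16^{-t}/2$.

**Remark 2.11.** The appendix of Yi and Neykov describes a tournament estimator that is claimed to attain $a\sqrt p/n$ for standard Gaussian design when $p^3\log^4p\ll n$. Theorem 2.10(b) rules this out. In their notation, the expansion of the comparison statistic $\hat A$ omits the noise term $-n^{-1}\varepsilon^\top\mathbf X(\tilde\beta-\hat\beta)$. Their conclusion that (1) is suboptimal for Gaussian design rests on that claim.

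## 3 The Euclidean risk of a general design

When $M$ has bounded condition number, Section 2 settles the Euclidean problem. Otherwise, passing from $\|\cdot\|_M$ to $\|\cdot\|$ can lose information. For a fixed design of rank $p$ and known $a$, let
$$\mathcal R(\mathbf X)=\inf_{\tilde\beta}\sup_{\beta^*}\mathbb E\|\tilde\beta-\beta^*\|^2 .$$

**Theorem 3.1.** *For every $\mathbf X$ of rank $p$,*
$$\frac{a^2\operatorname{tr}(M^{-1})}{\log(2p)}\lesssim\mathcal R(\mathbf X)\lesssim a^2\operatorname{tr}(M^{-1}).$$

For $\mathbf X=I$ the risk is $a^2p/3$, so the upper bound is attained. The next result shows that the lower bound is attained too. It also shows that (1) is not optimal in the Euclidean norm on all designs.

**Proposition 3.2.** *Let $p\ge2$.*

*(a) There is a design with $\mathcal R(\mathbf X)\lesssim a^2\operatorname{tr}(M^{-1})/\log p$.*

*(b) There is a design on which every solution of (1) has $\mathbb E\|\hat\beta-\beta^*\|^2\ge p\,\mathcal R(\mathbf X)$.*

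By Theorems 2.2(a) and 3.1, the ratio in (b) never exceeds $Cp\log(2p)$. The proofs are in Appendices A.2 and A.3.

## 4 Discussion

In the two norms of Theorem 2.2, we have found the error of the Chebyshev estimator and the minimax rate up to universal constants, for every design.

For the Euclidean risk of an individual ill-conditioned design, a factor $\log(2p)$ remains undetermined. Proposition 3.2(a) shows that $\operatorname{tr}(M^{-1})$ cannot be the exact answer. A natural candidate is $\mathbb E\operatorname{tr}(H^{-1})$, with $H$ as in (8) below. We prove that it is a lower bound, but we have not proved a matching upper bound.

We have not optimized constants, and we have not treated the sparse problem considered by Yi and Neykov.

## Appendix A: Proofs

### A.1 Proof of Theorem 2.6

Since $d\le1$, we may assume $n\ge3$. Discarding observations only enlarges $K$, so we may also assume $n=3m$.

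Add $p$ auxiliary rows $\delta e_1,\dots,\delta e_p$ with their own independent uniform errors. As $\delta\downarrow0$, the resulting error polytope increases to $K$ almost surely. It therefore suffices to prove the bound for the augmented model, uniformly in $\delta$.

Let $M_k$ be the Lewis matrix of the auxiliary rows together with $X_1,\dots,X_k$. Put
$$\omega_k(x)=\|x\|_{M_k^{-1}},\qquad q_k=\mathbb E_X\min(\omega_k(X),1),\qquad \chi_k=\min(\omega_{k-1}(X_k),1).$$
By Lemma 2.1, $q_k$ is nonincreasing. The same lemma gives $\chi_k\le\min(w/(1-w),1)\le2w$, where $w=\omega_k(X_k)$.

*Step 1: a new row has small weight.* We use a forward and a backward martingale, in the spirit of Hanneke (2016) and Aden-Ali et al. (2023).

Let $\mathcal G_k$ be generated by the unordered sample $\{X_1,\dots,X_k\}$ and by $X_{k+1},\dots,X_n$. These $\sigma$-fields decrease, and $\chi_k$ is $\mathcal G_{k-1}$-measurable. Since $\sum_{i\le k}\omega_k(X_i)\le p$, exchangeability gives $\mathbb E[\chi_k\mid\mathcal G_k]\le2p/k$. On $[0,1]$ we have $e^x\le1+2x$ and $e^{-x}\le1-x/2$. Conditioning successively, backward in the first bound and forward in the second, we obtain
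$$\mathbb E\exp\sum_{k=m+1}^{2m}\chi_k\le e^{4p},\qquad \mathbb E\exp\sum_{k=m+1}^{2m}\Big(\frac{q_{k-1}}2-\chi_k\Big)\le1 .$$
Write $M,\omega,q$ for $M_{2m},\omega_{2m},q_{2m}$. By Cauchy–Schwarz, $\mathbb Ee^{mq/4}\le e^{2p}$.

*Step 2: truncation.* Among the last $m$ rows, replace by zero those with $\omega(X_i)>1$. Call the resulting augmented design $\mathbf X'$ and its error polytope $K'$. This polytope contains the one we want to bound. Define
$$d'(v)=\mathbb E_X\big[\min(|X^\top v|,1)\mathbf 1\{\omega(X)\le1\}\big].$$
The function $d'$ is continuous, even and subadditive, and $d\le d'+q$. Let $L(v)$ be the sum of $|x^\top v|$ over the auxiliary rows and the first $2m$ rows $x$.

Each of the following holds with probability at least $1-e^{-t}$.

1. $mq\le8p+4t$, by Step 1.
2. $\sup_{K'}L\le25p+16t$, by Theorem 2.2(b).
3. $\sum_{i>2m}\omega(X_i)\mathbf 1\{\omega(X_i)\le1\}\le2mq+t$. Indeed, given the first $2m$ rows, the exponential of the left side has mean at most $e^{2mq}$.
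4. $|K'|^{-1}\le e^tD(\mathbf X')$, by Lemma 2.4.
5. $\int_{K'}e^{md'-L}\le e^t2^p/\sqrt{\det M}$. Indeed, given the earlier observations, the last $m$ constraints retain $v$ with probability $(1-d'(v))^m\le e^{-md'(v)}$. So the integral has conditional mean at most $\int e^{-L}$, which is bounded in Lemma 2.4.

Suppose all five hold. By (5) with $A=M$, we have $D(\mathbf X')\le\sqrt{\det M}\,e^{p+2mq+t}$. Lemma 2.5 with $\psi=md'$ then gives
$$\exp\Big(\frac m4\sup_{K'}d'\Big)\le\frac{2^p}{|K'|}\,e^{\sup_{K'}L}\int_{K'}e^{md'-L}\le e^{C(p+t)}.$$
Hence $\sup_{K'}d\lesssim(p+t)/m$. Replacing $t$ by $t+\log5$ finishes the proof. ∎

### A.2 Proof of Theorem 3.1

We use the variance inequality of Brascamp and Lieb (1976). Let $Z$ have density $e^{-\Phi-\Psi}$ on an open convex set, where $\Phi\in C^2$, $\nabla^2\Phi$ is positive definite and $\Psi$ is convex. Then
$$\operatorname{Var}(\theta^\top Z)\le\mathbb E\,\theta^\top\nabla^2\Phi(Z)^{-1}\theta .$$

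Consider data $Y'=\mathbf X\beta^*+r$, where the $r_i$ are independent with densities $e^{-\phi_i-\psi_i}$ of this form on bounded intervals. Since $\Pi Y'=\Pi r$, the Pitman estimator $\tilde\beta=\mathbf X^+Y'-\mathbb E[\mathbf X^+r\mid\Pi r]$ is a statistic. Applying the variance inequality to $\mathbf X^+r$ given $\Pi r$ yields
$$\mathbb E\big(\theta^\top(\tilde\beta-\beta^*)\big)^2\le\mathbb E\,\theta^\top\Big(\sum_i\phi_i''(r_i)X_iX_i^\top\Big)^{-1}\theta. \tag{7}$$

We prove both bounds for each linear functional $\theta^\top\beta^*$, with $\theta^\top M^{-1}\theta$ in place of the trace. Summing over the standard basis gives the theorem. These statements are invariant under changes of coordinates, so we assume Lewis position and $\|\theta\|=1$. In both directions we use a randomized Kaczmarz iteration (Strohmer and Vershynin, 2009) to construct a test vector.

**Upper bound.** Put $\sigma_i=2w_i$. Add to $Y_i$ an independent variable with density proportional to $e^{z/\sigma_i}$ on $[-\frac12,\frac12]$. This randomization can be averaged out at the end by Jensen's inequality. The total noise $r_i$ has density
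$$f_i(r)=e^{\min(r,0)/\sigma_i}\,\frac{1-e^{-(1-|r|)/\sigma_i}}{1-e^{-1/\sigma_i}},\qquad|r|<1 .$$
The function $-\log f_i$ has a convex kink at $0$. Elsewhere its second derivative is at least $\sigma_i^{-2}e^{-(1-|r|)/\sigma_i}$. So (7) applies with $\phi_i''(r_i)=\sigma_i^{-2}e^{-\Delta_i/\sigma_i}$, where $\Delta_i=1-|r_i|$. Also, for $0\le x\le1$,
$$\mathbb P(\Delta_i\le x)\ge\int_0^x(1-e^{-y/\sigma_i})\,dy\ge x-\sigma_i .$$

Let $b_{ij}$, for $j\ge1$, be independent Bernoulli$(w_i)$ variables, and let $T_i=\min\{j:b_{ij}=1\}$. Since $\mathbb P(T_i\le j)\le\min(1,jw_i)$, we can couple the variables so that $\Delta_i\le\sigma_i+w_iT_i$ for all $i$. Then
$$\phi_i''(r_i)X_iX_i^\top\succeq\frac{e^{-T_i/2}}{4e}\,u_iu_i^\top .$$
So for any random representation $\theta=\sum_iz_iu_i$, the right side of (7) is at most $4e\,\mathbb E\sum_ie^{T_i/2}z_i^2$.

To construct one, let $S_j=\sum_ib_{ij}u_iu_i^\top$. Then $\mathbb ES_j=I$ and $\mathbb ES_j^2\preceq2I$. The iterates $\theta_0=\theta$, $\theta_j=(I-S_j/2)\theta_{j-1}$ therefore satisfy $\mathbb E\|\theta_j\|^2\le2^{-j}$. Telescoping gives
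$$\theta=\sum_iz_iu_i,\qquad z_i=\frac12\sum_{j\ge1}b_{ij}\,u_i^\top\theta_{j-1}.$$
Since $b_{ij}=1$ implies $T_i\le j$, Minkowski's inequality gives
$$\Big(\mathbb E\sum_ie^{T_i/2}z_i^2\Big)^{1/2}\le\frac12\sum_{j\ge1}e^{j/4}\big(\mathbb E\|\theta_{j-1}\|^2\big)^{1/2}\le\frac12\sum_{j\ge1}e^{j/4}2^{-(j-1)/2}\le C .$$

**Lower bound.** The prior used for (6) shows that $\mathcal R(\mathbf X)\ge\mathbb E\operatorname{tr}\operatorname{Cov}(K)$. Define
$$H=\sum_i\frac{X_iX_i^\top}{s_i^2},\qquad s_i=\frac14-\varepsilon_i^2. \tag{8}$$

*Step 1: $\mathbb E\operatorname{Cov}(K)\succeq\mathbb EH^{-1}$.* The computation is related to the strong self-concordance of the logarithmic barrier (Laddha, Lee and Vempala, 2020).

Given $\Pi\varepsilon$, the vector $\mathbf X^+\varepsilon$ is uniform on a translate of $-K$. Hence
$$\theta^\top\mathbb E\operatorname{Cov}(K)\,\theta=\mathbb EF^2,\qquad F=\theta^\top\mathbf X^+\varepsilon-\varphi(\Pi\varepsilon),$$
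where $\varphi$ is the bounded function giving the conditional mean.

Substitute $\varepsilon_i=\frac12\tanh(y_i/2)$ and write $\partial_j=\partial/\partial y_j$. Then $y$ has density $\prod_is_i$, and
$$\partial_j\varepsilon_j=s_j,\qquad\partial_j\log s_j=-2\varepsilon_j .$$
Let $\tilde{\mathbf X}$ have rows $X_i^\top/s_i$. Put $g=\tilde{\mathbf X}H^{-1}\theta$ and $P=\tilde{\mathbf X}H^{-1}\tilde{\mathbf X}^\top$. Then $\|g\|^2=\theta^\top H^{-1}\theta$, the matrix $P$ is an orthogonal projection, and differentiation gives
$$\partial_jg=2\varepsilon_jg_j(I-2P)e_j,\qquad\text{so}\qquad\|\partial_jg\|=2|\varepsilon_jg_j| .$$
The vector $g$ and its first two derivatives are bounded, which justifies integration by parts.

Let $\Lambda=\sum_j(2\varepsilon_jg_j-\partial_jg_j)$. For every smooth bounded $h$ with bounded gradient, $\mathbb E[h\Lambda]=\mathbb E\sum_jg_j\partial_jh$. Take $h=\Lambda$ and integrate by parts once more:
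$$\mathbb E\Lambda^2=\mathbb E\sum_j2s_jg_j^2+\mathbb E\sum_{i,j}\partial_ig_j\,\partial_jg_i\le\mathbb E\sum_j(2s_j+4\varepsilon_j^2)g_j^2\le\mathbb E\,\theta^\top H^{-1}\theta .$$

Next take $h=F$. If $\varphi$ is smooth, then
$$\sum_jg_j\partial_jF=(\nabla_\varepsilon F)^\top\mathbf XH^{-1}\theta=\theta^\top H^{-1}\theta .$$
Approximating $\varphi$ in $L^2$ shows that $\mathbb E[F\Lambda]=\mathbb E\,\theta^\top H^{-1}\theta$ in general. Cauchy–Schwarz now gives $\mathbb EF^2\ge\mathbb E\,\theta^\top H^{-1}\theta$.

*Step 2: $\mathbb E\,\theta^\top H^{-1}\theta\gtrsim1/\log(2p)$.* Write $2|\varepsilon_i|=e^{-w_i\tau_i}$, where $\tau_i$ is the first point of an independent Poisson process of rate $w_i$. Then $s_i\ge(1-e^{-w_i\tau_i})/4$, so $s_i^{-2}\le32(1+(w_i\tau_i)^{-2})$.

Superpose these processes. The points $t_1<t_2<\cdots$ form a Poisson process of rate $p$. Mark a point with $V_k=u_i$ if it comes from process $i$. The marks are i.i.d., independent of the times, and satisfy $\mathbb EV_kV_k^\top=I/p$. Since $w_i^2\le w_i$,
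$$H\preceq32\Big(I+\sum_kt_k^{-2}V_kV_k^\top\Big).$$
Moreover,
$$\sum_k\mathbb P(pt_k<k/8)\le\sum_k\frac{(k/8)^k}{k!}\le\sum_k(e/8)^k<\frac23 .$$
So on an event of probability at least $1/3$, independent of the marks,
$$H\preceq2^{11}\tilde H,\qquad\tilde H=I+\sum_k(p/k)^2V_kV_k^\top .$$

Put $P_k=I-V_kV_k^\top$, $m=\lfloor p/2\rfloor$ and $z=P_1\cdots P_m\theta$. Then $\|z\|\le1$ and $\mathbb E\,\theta^\top z=(1-1/p)^m\ge1/2$. For $k>m$, independence gives $\mathbb E(V_k^\top z)^2\le1/p$.

For $k\le m$, let $A=P_1\cdots P_{k-1}-I$ and $z'=P_{k+1}\cdots P_m\theta$. The triple $A,V_k,z'$ is independent. Since $V_k^\top P_k=0$,
$$V_k^\top z=V_k^\top Az'-(V_k^\top z')\,V_k^\top AV_k .$$
The matrix $I+A$ is a contraction with mean $(1-1/p)^{k-1}I$. Hence $\mathbb E\|Ax\|^2\le2k\|x\|^2/p$ for every fixed $x$. Each of the two terms above therefore has second moment at most $2k/p^2$, and $\mathbb E(V_k^\top z)^2\le8k/p^2$. Consequently,
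$$\mathbb E\,z^\top\tilde Hz\le1+\sum_{k\le m}\frac8k+\sum_{k>m}\frac p{k^2}\lesssim\log(2p).$$
By Cauchy–Schwarz, $\mathbb E\,\theta^\top\tilde H^{-1}\theta\ge(\mathbb E\,\theta^\top z)^2/\mathbb E\,z^\top\tilde Hz\gtrsim1/\log(2p)$. ∎

### A.3 Proof of Proposition 3.2

(a) Let $k=p-1$ and index the coordinates by $0,\dots,k$. Take the $2k$ rows $Le_j\pm e_0$ for $j\in[k]$, with $L$ large. Substitution into the definition shows that all Lewis weights equal $w=p/(2k)$, and that $(M^{-1})_{00}=w/(2k)\ge1/(4k)$.

The half-sum of the $j$th pair of responses, divided by $L$, estimates $\beta^*_j$ with a risk that tends to $0$ as $L\to\infty$. The half-differences are $\beta_0^*+r_j$, where $r_j$ has the triangular density $4(\frac12-|r|)$. Such densities are known to give a logarithmic gain (Woodroofe, 1972), which we verify directly.

Apply (7) with $\phi''(r)=(\frac12-|r|)^{-2}$. The variables $U_j=4(\frac12-|r_j|)^2$ are uniform on $[0,1]$. Let $U_{(j)}$ be their order statistics and $h_k=\sum_{j\le k}1/j$. By Cauchy–Schwarz, the risk for $\beta_0^*$ is at most
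$$\frac14\,\mathbb E\Big(\sum_j\frac1{U_j}\Big)^{-1}\le\frac1{4h_k^2}\sum_j\frac{\mathbb EU_{(j)}}{j^2}=\frac1{4(k+1)h_k}\lesssim\frac{(M^{-1})_{00}}{\log p}.$$

(b) Let $\mathbf 1=(1,\dots,1)^\top$ and $\theta=\mathbf 1/\sqrt p$. Take the rows $e_1,\dots,e_p$ and $N$ copies of $N^{-2}\theta$. Put $\varepsilon^0=(\varepsilon_1,\dots,\varepsilon_p)$, and let $\varepsilon_*$ be the error of largest modulus among the copies.

The error of any solution of (1) lies in the cube $\|v-\varepsilon^0\|_\infty\le\frac12$, on which $|\theta^\top v|\le\sqrt p$. The gap between the two largest moduli among the copies has order $1/N$. So with probability tending to one as $N\to\infty$, the objective on this cube equals
$$\max\big\{\|v-\varepsilon^0\|_\infty,\ |\varepsilon_*|-N^{-2}\operatorname{sign}(\varepsilon_*)\,\theta^\top v\big\}.$$
Its minimum $\hat a$ tends to $\frac12$ in probability. The only minimizer is the corner $v=\varepsilon^0+\operatorname{sign}(\varepsilon_*)\,\hat a\,\mathbf 1$, because any other candidate is beaten by the corresponding corner of a slightly smaller cube. Hence
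$$\mathbb E\big(\theta^\top(\hat\beta-\beta^*)\big)^2\to\frac p4+\frac1{12}.$$

Now use the loss $(\theta^\top v)^2+\|v\|^2/p$. The estimator $(Y_1,\dots,Y_p)$ has risk $1/6$, while (1) has risk at least $p/4$ for large $N$. A linear change of coordinates makes this loss Euclidean and leaves the fitted values of (1) unchanged. ∎
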